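\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

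\begin{document}

\title[Log Calabi--Yau pairs and Poincar\'e maps]
{Polarized endomorphisms of log Calabi--Yau pairs via Poincar\'e maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Moraga, Y\'a\~nez, and Yeong proved that a dlt log Calabi--Yau pair with a
polarized endomorphism is a finite quotient of a toric log Calabi--Yau fibration
over an abelian variety. We give a short proof of this theorem, by uniformizing
the pair with the Poincar\'e map of a repelling periodic point. The proof uses
neither the minimal model program nor any boundedness theorem. It also yields
their birational statement for log canonical pairs, without the assumption that
the underlying variety is of klt type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An endomorphism $f$ of a projective variety $X$ is \emph{polarized} if
$f^*H\sim qH$ with $H$ ample and $q\geq 2$. More generally, it is
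\emph{int-amplified} if $f^*H-H$ is ample for some ample Cartier divisor $H$.
The basic examples are the power maps of toric varieties and the multiplication
maps of abelian varieties. According to a folklore conjecture, every klt type
variety with such an endomorphism is built from these two kinds of varieties, up
to a finite cover. Moraga, Y\'a\~nez, and Yeong confirmed this when $f$ is an
endomorphism of a dlt log Calabi--Yau pair $(X,\Delta)$, that is, when
$f^*(K_X+\Delta)=K_X+\Delta$ holds as an equality of divisors. They also allowed
partially dlt (pdlt) singularities, see Definition~\ref{def:pdlt}.
The purpose of this article is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorems 1.1 and 5.1]{MYY}}]\label{thm:main}
Let $(X,\Delta)$ be a dlt or pdlt log Calabi--Yau pair over an algebraically
closed field of characteristic zero. If $(X,\Delta)$ has an int-amplified
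endomorphism, for instance a polarized one, then it is a finite quotient of a
toric log Calabi--Yau fibration over an abelian variety. More precisely, there
is a crepant finite Galois morphism $(Y,\Delta_Y)\to(X,\Delta)$ such that
$(Y,\Delta_Y)$ is a toric bundle over an abelian variety.
\end{theorem}

Toric bundles are Zariski locally trivial toric log Calabi--Yau fibrations (see
Definition~\ref{def:toric-bundle}). Let us review the earlier work.
Yoshikawa~\cite{Yos21} used the equivariant minimal model program to construct
Fano type fibrations over abelian varieties, and his results give the klt case of
Theorem~\ref{thm:main}. The case in which $X$ is of Fano type and $\Delta$ is
reduced was proved in~\cite{MYYa}, by means of the Jordan property. The proof
in~\cite{MYY} builds on both articles. It also uses equivariant
$\qq$-factorializations, the boundedness of log canonical models, the canonical
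bundle formula, and the characterization of toric morphisms by complexity.
Meng and Zhong obtained a related theorem for reduced boundaries, and showed that
splitting toric fibrations are Zariski locally
trivial~\cite[Theorems 1.5 and 5.3]{MZ24}. Jiang and Luo~\cite{JLuo26} treated
Galois endomorphisms of smooth varieties, with no boundary given.

Our proof uses none of these results. Besides standard facts, it relies on five
general theorems, stated in Subsection~\ref{subsec:classical}. The dlt or pdlt
hypothesis enters only once, to ensure that an Albanese map is a morphism.
Without this hypothesis we pass to the graph of that map, and obtain the
following.

\begin{theorem}\label{thm:lc}
Let $(X,\Delta)$ be a log Calabi--Yau pair over an algebraically closed field of
characteristic zero, with an int-amplified endomorphism $f$. Then $(X,\Delta)$
has a pdlt modification $(\widehat X,\widehat\Delta)$ which is a finite quotient
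of a toric bundle over an abelian variety, and such that an iterate of $f$ lifts
to an int-amplified endomorphism of $(\widehat X,\widehat\Delta)$.
\end{theorem}

For $X$ of klt type this is~\cite[Theorems 1.3, 1.4, and 7.1]{MYY}, where the
modification is found by studying the action of $f$ on the dual complex.

\subsection{Sketch of the proofs}
Put $n=\dim X$ and $U=X^{\rm reg}\setminus\supp\Delta$. After iterating, $f$ has
a repelling fixed point in $U$. A chart at this point extends to a holomorphic map
$\sigma\colon\cc^n\to X$ with $f\sigma=\sigma F$, where $F$ is an expanding
automorphism of $\cc^n$. Montel's theorem shows that $\sigma$ is a Galois covering
over $U$, and that the conjugates $F^{-k}\gamma F^k$ of a deck transformation
$\gamma$ stay bounded. By the Zassenhaus lemma, the deck group $\Gamma$ is
virtually nilpotent. Thus, after a single finite cover, $U=\cc^n/\Gamma$ with
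$\Gamma$ torsion-free and nilpotent. This is done in Section~\ref{sec:poincare}.

In Section~\ref{sec:torsor}, we consider the line bundles on the Albanese variety
$A$ that become trivial on $U$. They define a map from $U$ to a torus torsor over
$A$. Since $\Gamma$ is nilpotent, this map is injective on fundamental groups, and
the expansion of $f$ then forces it to be finite \'etale. So $U$ is itself a torus
torsor over $A$. A log Calabi--Yau compactification of such a torsor over $A$ is a
toric bundle (Lemma~\ref{lem:compactify}), and both theorems follow.

Several of these ideas come from elsewhere. The model for
Section~\ref{sec:poincare} is the classification of rational functions with a
parabolic orbifold~\cite{Mil06}. On $\pp^n$, deck groups of Poincar\'e maps were
used by Berteloot and Loeb for Latt\`es maps~\cite{BL01}, and by Dinh and Sibony
for commuting maps~\cite{DS02}. The normality of inverse branches on $\pp^n$ is
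due to Ueda~\cite{Ued98}. We apply the Zassenhaus lemma as in the usual proof of
the Margulis lemma. Comparing nilpotent fundamental groups through the Albanese
map and Stallings' theorem goes back to Campana~\cite{Cam95}; see
also~\cite{AC25}. The torsor of Section~\ref{sec:torsor} is a form of the second
Albanese manifold studied in~\cite{Rog25,JLi26}. In the latter article, Jiang and
Li use good minimal models to prove that special quasi-projective varieties have
virtually nilpotent fundamental groups. We do not use these results.

\section{Preliminaries}

In this section, we fix our conventions, prove four short lemmas, and state the
theorems that we quote.

We work over $\cc$, which is no loss of generality. Indeed, the data in
Theorems~\ref{thm:main} and~\ref{thm:lc} are defined over a countable
algebraically closed subfield $k_0$ of the base field, and $k_0$ embeds in $\cc$.
The conclusions assert the existence of finitely many varieties, divisors, and
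morphisms. If these exist over $\cc$, we spread them out over a $k_0$-variety,
specialize to a general $k_0$-point, and extend scalars to the base field.

\subsection{Singularities}
We follow the terminology of~\cite{KM98}. In a \emph{pair} $(X,\Delta)$, the
variety $X$ is normal and projective, $\Delta$ is an effective $\qq$-divisor, and
$K_X+\Delta$ is $\qq$-Cartier. The pair is \emph{log Calabi--Yau} if it is log
canonical and $K_X+\Delta\sim_\qq0$. A finite surjective morphism
$\pi\colon(Y,\Delta_Y)\to(X,\Delta)$ is \emph{crepant} if
$K_Y+\Delta_Y=\pi^*(K_X+\Delta)$ as divisors. This means that
\begin{equation}\label{eq:RH}
1-\coeff_Q(\Delta_Y)=e_Q\bigl(1-\coeff_{\pi(Q)}(\Delta)\bigr)
\end{equation}
for every prime divisor $Q\subset Y$, where $e_Q$ is the ramification index.
An \emph{endomorphism of a pair} is a crepant finite morphism from the pair to
itself.

For a log Calabi--Yau pair, we fix a rational $m$-canonical form $\Omega$ with
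$\ddiv\Omega=-m\Delta$. If $\pi\colon Y\to X$ is generically finite and
surjective, with $Y$ normal and projective, the \emph{log pull-back} of $\Delta$
is $\Delta_Y=-\frac1m\ddiv\pi^*\Omega$. If it is effective, then $(Y,\Delta_Y)$ is
log Calabi--Yau~\cite[Lemma 2.30 and Proposition 5.20]{KM98}. A finite
endomorphism $f$ of $X$ is an endomorphism of $(X,\Delta)$ if and only if
$f^*\Omega\in\cc^*\Omega$. Hence any finite lift of $f$ to $Y$ is again crepant.

\begin{definition}[{\cite[Definitions 2.5 and 2.6]{MYY}}]\label{def:pdlt}
A log canonical pair $(X,\Delta)$ is \emph{pdlt} if there is an effective
$\qq$-Cartier divisor $S$, with the same support as $\lfloor\Delta\rfloor$, such
that $(X,\Delta-\epsilon S)$ is klt for $0<\epsilon\ll1$. A \emph{pdlt
modification} of a log canonical pair is a crepant projective birational morphism
from a pdlt pair whose exceptional divisors are log canonical places.
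\end{definition}

The \emph{Albanese map} of a normal projective variety is the rational map given
by the Albanese morphism of a resolution.

\begin{lemma}\label{lem:rational}
Let $\pi\colon(Y,\Delta_Y)\to(X,\Delta)$ be a crepant finite morphism of pairs.
If $(X,\Delta)$ is dlt or pdlt, then the Albanese map of $Y$ is a morphism.
\end{lemma}

\begin{proof}
There is a $\qq$-Cartier divisor $S$, with positive part supported on
$\lfloor\Delta\rfloor$, such that $(X,\Delta-\epsilon S)$ is klt for
$0<\epsilon\ll1$. In the pdlt case this holds by definition. In the dlt case,
choose an ample Cartier divisor $H$ with $\cO_X(\lfloor\Delta\rfloor+H)$ globally
generated. The divisor $S'$ of a general section contains no log canonical center,
as $X$ is smooth at their generic points. So $S=\lfloor\Delta\rfloor-S'$ is Cartier
and has positive order along every log canonical place, as required.

For small $\epsilon$, the divisor $\Delta_Y-\epsilon\pi^*S$ is effective
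by~\eqref{eq:RH}. Hence it is a klt boundary, and $Y$ has rational
singularities~\cite[Proposition 5.20 and Theorem 5.22]{KM98}. The Albanese map of
a variety with rational singularities is a morphism~\cite[Lemma 8.1]{Kaw85}.
\end{proof}

\subsection{Endomorphisms}
A finite endomorphism $f$ of a normal projective variety $X$ is int-amplified if
and only if all eigenvalues of $f^*$ on $N^1(X)_\rr$ have modulus greater than
one~\cite[Theorem 1.1]{Men20}. Given such an $f$, we put $n=\dim X$ and
$d=\deg f$, we fix a very ample divisor $H$, and we set
\[
\xi_k=(f^*)^{-k}H\in N^1(X)_\rr .
\]
Then $\|\xi_k\|=O(\delta^k)$ for some $\delta<1$. In particular,
\begin{equation}\label{eq:degrees}
(f^{k*}H)^j\cdot H^{n-j}=d^k\,H^j\cdot\xi_k^{n-j}=O(d^k\delta^k)
\qquad\text{for }0\leq j<n.
\end{equation}
The next two lemmas are known in essence (see~\cite{Men20},
\cite[Proposition 5.6]{Yos21}, and~\cite[Lemma 2.22]{MYY}). We include the proofs.

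\begin{lemma}\label{lem:invariant}
Let $f$ be an int-amplified endomorphism of a normal projective variety $X$.
Let $\cS$ be a finite set of irreducible closed subvarieties $Z\subsetneq X$ which
contains all components of the preimages of its members. Then there is $k\geq1$
such that, for every $Z\in\cS$, we have $f^{-k}(Z)=Z$ and $f^k$ is not \'etale at
the generic point of $Z$.
\end{lemma}

\begin{proof}
Each component of $f^{-1}(Z)$ maps onto $Z$, so the preimages of distinct members
have no component in common. As $\cS$ is finite, $f^{-1}$ permutes it. After
iterating, we may assume that $f^{-1}(Z)=Z$ for all $Z\in\cS$. Suppose that $f$ is
\'etale at the generic point of $Z$. Then $f^k|_Z$ has degree $d^k$. Put
$j=\dim Z$. Since $Z$ is a component of a complete intersection of multiples of
$H$, there is a constant $C$ with
\[
d^k\,H^j\cdot Z=(f^{k*}H)^j\cdot Z\leq C\,(f^{k*}H)^j\cdot H^{n-j}
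\]
for all $k$. This contradicts~\eqref{eq:degrees}.
\end{proof}

\begin{lemma}\label{lem:coeff}
Let $f$ be an int-amplified endomorphism of a log Calabi--Yau pair $(X,\Delta)$,
and let $U=X^{\rm reg}\setminus\supp\Delta$.
\begin{enumerate}
\item A prime divisor that belongs to a set $\cS$ as in Lemma~\ref{lem:invariant}
has coefficient one in $\Delta$. This holds even if $\Delta$ is not assumed to be
effective.
\item Every coefficient of $\Delta$ is $1$ or $1-\frac1m$ with $m\in\zz_{>0}$. If
$P=f^k(Q)$ has coefficient $1-\frac1m$, then the ramification index of $f^k$ along
$Q$ divides $m$. It equals $m$ if $Q$ meets $U$.
\item The morphism $f$ is \'etale over $U$, and $f^{-1}(U)\subseteq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:invariant} and~\eqref{eq:RH}, the coefficient $c$ satisfies
$1-c=e(1-c)$ with $e>1$.

(2) By~\eqref{eq:RH}, if the coefficient of $Q$ has the stated form, then so does
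that of $f(Q)$. Hence the prime divisors with any other coefficient form a set
$\cS$ as above, which is empty by (1). The other assertions follow
from~\eqref{eq:RH}.

(3) If $f(Q)$ meets $U$, then~\eqref{eq:RH} reads $1-\coeff_Q(\Delta)=e_Q$. So
$e_Q=1$ and $Q\not\subset\supp\Delta$. We conclude by purity of the branch locus.
\end{proof}

\subsection{Toric bundles}
Recall that a torsor under an algebraic torus $\TT=\mathbb G_m^r$ is a fiber
product of $r$ line bundles with their zero sections removed. In particular, it is
Zariski locally trivial. If the base is smooth, every line bundle on the torsor is
pulled back from the base, because the torsor is open in a vector bundle.

\begin{definition}\label{def:toric-bundle}
A \emph{toric bundle} over an abelian variety $A$ is a pair of the form
$(\cP\times^\TT W,\ \cP\times^\TT\partial W)$. Here $\cP\to A$ is a $\TT$-torsor,
$W$ is a normal projective toric variety with torus $\TT$, and $\partial W$ is its
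reduced toric boundary. We allow $A$ or $W$ to be a point.
\end{definition}

Zariski locally on $A$, a toric bundle is the product of the smooth base with
$(W,\partial W)$. The prime components of its boundary restrict to those of
$\partial W$, and its log canonical divisor is trivial. So it is a toric log
Calabi--Yau fibration in the sense of~\cite[Definition 2.17]{MYY}.

\begin{lemma}\label{lem:compactify}
Let $(X,\Delta)$ be a log Calabi--Yau pair with $\Delta$ reduced, and let
$\alpha\colon X\to A$ be a morphism to an abelian variety. If
$U=X^{\rm reg}\setminus\supp\Delta$ is a $\TT$-torsor over $A$, then $(X,\Delta)$
is a toric bundle over $A$.
\end{lemma}

\begin{proof}
Let $(X_0,\Delta_0)$ be the log smooth toric bundle $U\times^\TT(\pp^1)^r$. Let
$\omega_A$ be a nonzero regular top form on $A$, and let $t_1,\dots,t_r$ be the
fiber coordinates in a local trivialization of $U$. The form
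$\Omega_0=\omega_A\wedge d\log t_1\wedge\dots\wedge d\log t_r$ is globally defined
and has divisor $-\Delta_0$ on $X_0$. As $(X_0,\Delta_0)$ is log canonical,
$\Omega_0$ has at most a simple pole along each component $D_i$ of $\Delta$. Thus,
on $X$, the divisor $\ddiv\Omega_0+\Delta\sim_\qq0$ is effective, hence zero. This
says that each $D_i$ is a log canonical place of $(X_0,\Delta_0)$.

The divisor $D_i$ is reached from $X_0$ by repeatedly blowing up its
center~\cite[Lemma 2.45]{KM98}. Each of these centers is a stratum of the boundary,
so each blow-up is induced by a toric blow-up of the fiber. Hence there is
$v_i\in\zz^r$ such that
\[
\ord_{D_i}\Bigl(\sum_{u\in\zz^r}g_ut^u\Bigr)
=\min\{\langle u,v_i\rangle\mid g_u\neq0\}
\qquad\text{for }g_u\in\cc(A).
\]
Since $\Pic(A)\to\Pic(U)$ is surjective, there is an $\alpha$-ample Cartier divisor
of the form $E=\sum a_iD_i$. Let $R_k$ be the $\cc$-span of the monomials $t^u$
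with $\langle u,v_i\rangle\geq-ka_i$ for all $i$. For an affine open
$A_0\subseteq A$ over which $U$ is trivial, the formula above gives
\[
H^0(\alpha^{-1}(A_0),kE)=\cO(A_0)\otimes_\cc R_k .
\]
So $\alpha^{-1}(A_0)=A_0\times W$, where $W=\Proj\bigoplus_kR_k$ is toric. This
identification extends the trivialization of $U$ over $A_0$. Therefore
$X=U\times^\TT W$ and $\Delta=U\times^\TT\partial W$.
\end{proof}

\subsection{Five general theorems}\label{subsec:classical}
A point of period $k$ of a self-map $f$ is \emph{repelling} if all eigenvalues of
the differential of $f^k$ at this point have modulus greater than one.

\begin{theorem}[{Dinh--Nguy\^en--Truong \cite[Theorem 1.1]{DNT15}}]
\label{thm:repelling}
Let $f$ be a dominant rational self-map of a projective manifold whose topological
degree exceeds all its other dynamical degrees. Then the repelling periodic points
of $f$ equidistribute to a probability measure with no mass on proper
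subvarieties. In particular, they are Zariski dense.
\end{theorem}

On $\pp^n$ this is due to Briend and Duval~\cite{BD99}. Dynamical degrees are
birational invariants, and for an endomorphism of a normal projective variety the
$j$-th one is $\lim_k((f^{k*}H)^j\cdot H^{n-j})^{1/k}$ (see~\cite{Dan20}).
By~\eqref{eq:degrees}, the theorem applies to the map induced on a resolution by an
int-amplified endomorphism.

\begin{theorem}[{Poincar\'e--Dulac, see \cite{Ste57} and \cite[Appendix]{RR88}}]
\label{thm:PD}
A holomorphic germ with a repelling fixed point is conjugate to the germ at $0$ of
a polynomial automorphism of $\cc^n$ of the form
\begin{equation}\label{eq:triangular}
F(z)=\bigl(\lambda_iz_i+q_i(z_1,\dots,z_{i-1})\bigr)_{1\leq i\leq n},
\qquad|\lambda_i|>1,\quad q_i(0)=0.
\end{equation}
\end{theorem}

For such an $F$, induction on $i$ shows that $F^{-k}\to0$ uniformly on bounded
sets, and that $F^k$ grows at most exponentially in $k$ on a bounded set.

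\begin{theorem}[{Zassenhaus, see \cite[Theorem 8.16]{Rag72}}]\label{thm:Zas}
The identity of $\GL_N(\cc)$ has an open neighborhood $\mathcal Z$ such that every
discrete subgroup generated by elements of $\mathcal Z$ is nilpotent.
\end{theorem}

\begin{theorem}[{Stallings \cite[Theorem 7.3]{Sta65}}]\label{thm:Sta}
Let $\beta\colon U\to\cP$ be a map of connected manifolds such that $\beta^*$ is
bijective on $H^1(-,\qq)$ and injective on $H^2(-,\qq)$. Then the kernel of
$\pi_1(U)\to\pi_1(\cP)$ lies in every term of the rational lower central series.
In particular, it is trivial if $\pi_1(U)$ is torsion-free and nilpotent.
\end{theorem}

\begin{theorem}[{Kawamata \cite[Theorem 28]{Kaw81}, see also \cite{Fuj15}}]
\label{thm:Kaw}
If a smooth quasi-projective variety $U$ has logarithmic Kodaira dimension
$\bar\kappa(U)=0$, then its quasi-Albanese map is dominant with irreducible general
fiber.
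\end{theorem}

We use two consequences. First, the Albanese morphism of a smooth compactification
of $U$ is surjective with connected fibers. Second, the closure of the image of any
morphism from $U$ to a torus is a translate of a subtorus.

\section{Poincar\'e maps of log Calabi--Yau pairs}\label{sec:poincare}

In this section, we construct the finite cover of Theorem~\ref{thm:main}.
Throughout, $f$ is an int-amplified endomorphism of a log Calabi--Yau pair
$(X,\Delta)$ of dimension $n\geq1$, and $U=X^{\rm reg}\setminus\supp\Delta$.

\begin{definition}
A \emph{Poincar\'e map} for $f$ is a holomorphic map $\sigma\colon\cc^n\to X$,
biholomorphic near $0$ and with $\sigma(0)\in U$, such that $f\sigma=\sigma F$ for
some $F$ as in~\eqref{eq:triangular}. We say that $(X,\Delta,f)$ is
\emph{uniformized} if some Poincar\'e map is a universal covering $\cc^n\to U$, and
$\pi_1(U)$ is torsion-free and nilpotent.
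\end{definition}

\begin{theorem}\label{thm:uniformize}
There is a crepant finite Galois morphism
$\pi\colon(Y,\Delta_Y)\to(X,\Delta)$ of log Calabi--Yau pairs, and a lift $g$ of an
iterate of $f$, such that $(Y,\Delta_Y,g)$ is uniformized.
\end{theorem}

By Theorem~\ref{thm:repelling}, after iterating, $f$ has a repelling fixed point
$p\in U$. Theorem~\ref{thm:PD} gives a chart $\sigma\colon(\cc^n,0)\to(X,p)$ with
$f\sigma=\sigma F$. The formula
\begin{equation}\label{eq:poincare}
\sigma=f^k\sigma F^{-k}
\end{equation}
extends it to a Poincar\'e map. We fix a ball $B\subset\cc^n$ centered at $0$ such
that $\sigma_B:=\sigma|_B$ is an open embedding into $U$. We denote by $\Gamma$ the
group of holomorphic automorphisms $\gamma$ of $\cc^n$ with $\sigma\gamma=\sigma$.
Note that $F\Gamma F^{-1}\subseteq\Gamma$.

\begin{lemma}\label{lem:normal}
Let $\iota\colon N\to X$ be a holomorphic map from a complex manifold. The
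holomorphic maps $h\colon N\to X$ that satisfy $f^kh=\iota$ or $f^kh=f^k\iota$ for
some $k\geq0$ form a normal family.
\end{lemma}

\begin{proof}
Complete $H$ to a basis of $N^1(X)_\rr$ consisting of very ample divisors. Let
$\theta$ be the linear map that sends each of them to its Fubini--Study form. A
numerically trivial line bundle on $X$ has a flat Hermitian metric, since some
power of it is pulled back from $\Pic^0$ of an abelian variety. Hence there is a
linear map $v$ from $N^1(X)_\rr$ to smooth functions on $X$ with
$\theta(\xi)=f^*\theta((f^*)^{-1}\xi)+dd^cv(\xi)$. Iterating, we get
\[
\theta(H)=f^{k*}\theta(\xi_k)+dd^cu_k,
\qquad u_k=\sum_{j<k}v(\xi_j)\circ f^j .
\]
The functions $u_k$ are uniformly bounded, because $\sum\|\xi_j\|<\infty$. In the
two cases of the statement, $h^*\theta(H)$ equals respectively
\[
\iota^*\theta(\xi_k)+dd^c(u_k\circ h)
\qquad\text{and}\qquad
\iota^*\theta(H)+dd^c(u_k\circ h-u_k\circ\iota).
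\]
So, on a small ball in $N$, we have $h^*\theta(H)=dd^c\psi$ with $|\psi|\leq C$,
where the ball and $C$ do not depend on $h$ or $k$.

Embed $X$ in $\pp^\ell$ by $H$, and lift $h$ on this ball to a holomorphic map
$\tilde h$ into $\cc^{\ell+1}\setminus\{0\}$. The function
$\log\|\tilde h\|-\psi$ is pluriharmonic. After multiplying $\tilde h$ by a nowhere
vanishing holomorphic function, we may assume that it is zero. Then
$e^{-C}\leq\|\tilde h\|\leq e^C$, and Montel's theorem applies.
\end{proof}

\begin{lemma}\label{lem:covering}
The map $\sigma\colon\sigma^{-1}(U)\to U$ is a connected covering. If a prime
divisor $P$ has coefficient $1-\frac1m$ in $\Delta$, then the $m$-th power of a
small loop around $P$ lifts to a loop.
\end{lemma}

\begin{proof}
The set $\sigma^{-1}(U)$ is the complement of a proper analytic subset of $\cc^n$,
so it is connected. On it, $\sigma$ is a local biholomorphism,
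by~\eqref{eq:poincare} and Lemma~\ref{lem:coeff}(3). Hence it suffices to show that
every path $c$ in $U$ starting at $p$ lifts to a path starting at $0$.

Let $\iota\colon(\widetilde U,\tilde p)\to(U,p)$ be the universal covering. As
$f^k$ is finite \'etale over $U$, there is $h_k\colon\widetilde U\to X$ with
$f^kh_k=\iota$ and $h_k(\tilde p)=p$. Since $p$ is repelling, $h_k\to p$ near
$\tilde p$. By Lemma~\ref{lem:normal} and the identity theorem, $h_k\to p$
uniformly on compact subsets of $\widetilde U$. So, for large $k$, the lift $c_k$
of $c$ under $f^k$ that starts at $p$ lies in $\sigma(B)$. Then
$F^k\sigma_B^{-1}c_k$ is the required lift.

If $c$ is the $m$-th power of a small loop around $P$, joined to $p$ by any path,
then $c_k$ is a loop by Lemma~\ref{lem:coeff}(2). This proves the second assertion.
\end{proof}

\begin{lemma}\label{lem:galois}
The covering $\sigma^{-1}(U)\to U$ is Galois with group $\Gamma$. Moreover, there is
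a ball $B'\subseteq B$ centered at $0$ such that, for every $\gamma\in\Gamma$,
\begin{equation}\label{eq:bounded}
F^{-k}\gamma F^k(B')\subseteq B\qquad\text{for all large }k.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}, the maps $h\colon B\to X$ with $f^kh=f^k\sigma_B$ for
some $k$ are equicontinuous at $0$. Choose $B'$ so small that, for all of them,
$h(0)\in\sigma(B')$ implies $h(B')\subseteq\sigma(B)$.

Let $z\in\sigma^{-1}(p)$, and let $\gamma$ be the germ at $0$ with
$\sigma\gamma=\sigma$ and $\gamma(0)=z$. The germ $h_k=\sigma F^{-k}\gamma F^k$
satisfies $f^kh_k=f^k\sigma$. We claim that it extends to $B$. Indeed,
$(\sigma,h_k)$ parametrizes a germ of
\[
\{(x,y)\in U\times X\mid f^k(x)=f^k(y)\}.
\]
Let $Z$ be the normalization of the irreducible component containing this germ.
A prime divisor of $Z$ lies over prime divisors $Q\subset U$ and $Q'\subset X$ with
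the same image under $f^k$. By Lemma~\ref{lem:coeff}(2), the ramification index of
$f^k$ along $Q'$ divides the one along $Q$. By Abhyankar's lemma and purity, the
finite morphism $Z\to U$ is \'etale. As $B$ is simply connected, the claim follows.

We have $h_k(0)=\sigma F^{-k}(z)\to p$. So, for large $k$, the germ
$F^{-k}\gamma F^k$ extends to the map $\sigma_B^{-1}h_k\colon B'\to B$, and $\gamma$
extends to $F^k(B')$. Every ball is contained in $F^k(B')$ for large $k$. Hence
$\gamma$ extends to a holomorphic self-map of $\cc^n$, which satisfies
$\sigma\gamma=\sigma$ and~\eqref{eq:bounded}.

Thus the covering has a self-map sending $0$ to any given point of
$\sigma^{-1}(p)$. So it is Galois, and these self-maps are its deck
transformations. They extend to $\cc^n$ together with their inverses, so they form
the group $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
The group $\Gamma$ is finitely generated and virtually nilpotent.
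\end{lemma}

\begin{proof}
It is finitely generated because it is a quotient of $\pi_1(U)$. Write
$\gamma_k=F^{-k}\gamma F^k$ for $\gamma\in\Gamma$.

\emph{Step 1.} We embed $\Gamma$ as a discrete linear group. Let $V$ be the space
of entire functions $\varphi$ on $\cc^n$ with
\[
\sup\nolimits_{B'}|\varphi\circ F^k|=O(b^k)\qquad\text{as }k\to\infty,
\]
where $b$ is so large that $V$ contains the coordinate functions. The space $V$ is
stable under $F^{\pm1}$. As $B\subseteq F^j(B')$ for some $j$, its elements satisfy
the same estimate on $B$. Since $\varphi\gamma F^k=\varphi F^k\gamma_k$, it follows
from~\eqref{eq:bounded} that $V$ is stable under $\Gamma$.

Let $\Lambda=dF_0$ and $1<a<\min|\lambda_i|$, so that
$a^kB'\subseteq\Lambda^k(B')$ for large $k$. If $0\neq\varphi\in V$ has lowest
homogeneous term $\varphi_m$, of degree $m$, then $\varphi\circ F^k$ has lowest
homogeneous term $\varphi_m\circ\Lambda^k$. By Cauchy's estimate,
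\[
a^{mk}\sup\nolimits_{B'}|\varphi_m|
\leq\sup\nolimits_{B'}|\varphi_m\circ\Lambda^k|
\leq\sup\nolimits_{B'}|\varphi\circ F^k|=O(b^k).
\]
Hence $a^m\leq b$. So $V$ embeds in a space of jets at $0$ and is
finite-dimensional. The orbit map $\Gamma\to\sigma^{-1}(p)$ is a bijection onto a
discrete set, and $V$ contains the coordinates. Therefore $\Gamma$ embeds as a
discrete subgroup of $\GL(V)$.

\emph{Step 2.} We apply the Zassenhaus lemma. The supremum norms on $B$ and on $B'$
are equivalent on $V$. By~\eqref{eq:bounded}, there is a constant $C$, independent
of $\gamma$, such that $\|\gamma_k\|\leq C$ in $\GL(V)$ for large $k$. Along a
suitable subsequence, $\rho(\gamma)=\lim\gamma_k$ exists for all $\gamma$ in the
countable group $\Gamma$. Then $\rho$ is a homomorphism with bounded image, so the
closure of its image is a compact group.

Let $\mathcal Z\subset\GL(V)$ be as in Theorem~\ref{thm:Zas}. Finitely many
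translates $\rho(\gamma)\mathcal Z$ cover this compact group. Hence
$\rho^{-1}(\mathcal Z)$ generates a subgroup $\Gamma_0$ of finite index in $\Gamma$.
Being finitely generated, $\Gamma_0$ is generated by finitely many elements of
$\rho^{-1}(\mathcal Z)$. So, for some $k$, the discrete group $F^{-k}\Gamma_0F^k$ is
generated by elements of $\mathcal Z$. Thus $\Gamma_0$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniformize}]
A finitely generated nilpotent group is virtually torsion-free. So, for large $m$,
the intersection $\Gamma'$ of all subgroups of index at most $m$ in $\Gamma$ is
torsion-free and nilpotent. It has finite index, and every endomorphism of $\Gamma$
maps it into itself. In particular, it is normal and
$F\Gamma'F^{-1}\subseteq\Gamma'$.

Let $\pi\colon Y\to X$ be the normalization of $X$ in the finite \'etale Galois
cover $\sigma^{-1}(U)/\Gamma'$ of $U$. The log pull-back $\Delta_Y$ is effective, by
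Lemma~\ref{lem:covering} and~\eqref{eq:RH}. The map $F$ descends to a holomorphic
map $\pi^{-1}(f^{-1}U)\to\pi^{-1}(U)$ over $f$. This map is algebraic, as it lifts a
morphism through a finite \'etale cover. By normality, it extends to a lift
$g\colon Y\to Y$ of $f$, which is int-amplified because $\pi$ is finite. By
Riemann's extension theorem, the quotient map $\sigma^{-1}(U)\to\pi^{-1}(U)$ extends
to a Poincar\'e map $\cc^n\to Y$ for $g$, whose group is $\Gamma'$. Replacing $X$
with $Y$, we may assume that $\Gamma$ is torsion-free and nilpotent. It remains to
show that $\sigma(\cc^n)\subseteq U$.

Let $z\in\cc^n$. By~\eqref{eq:poincare}, there are connected open neighborhoods $N$
of $z$ and $N'$ of $\sigma(z)$ such that $\sigma\colon N\to N'$ is finite and
surjective. Then $N$ is a connected component of $\sigma^{-1}(N')$. So its
stabilizer in $\Gamma$ acts simply transitively on the fibers of $N\to N'$ over $U$.
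The stabilizer is therefore finite, hence trivial, and $N\to N'$ has degree one. As
$X$ is normal, $N\to N'$ is an isomorphism. Thus $X$ is smooth at $\sigma(z)$.
By~\eqref{eq:poincare} and $f^*\Omega\in\cc^*\Omega$, the form $\sigma^*\Omega$ has
no poles. Hence $\sigma(z)\notin\supp\Delta$.
\end{proof}

\section{Torus torsors over abelian varieties}\label{sec:torsor}

In this section, we determine the structure of uniformized triples and deduce
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:torsor}
Let $(X,\Delta,f)$ be uniformized. If the Albanese map of $X$ is a morphism, then
$(X,\Delta)$ is a toric bundle over its Albanese variety.
\end{theorem}

We begin with some observations on an arbitrary uniformized triple. From
$U=\sigma(\cc^n)$ we get $f(U)=U$. By Lemma~\ref{lem:coeff}, we have $f^{-1}(U)=U$,
the morphism $f\colon U\to U$ is finite \'etale, and $\Delta$ is reduced.

Let $X'\to X$ be a resolution which is an isomorphism over $U$, and such that
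$D=X'\setminus U$ is a simple normal crossing divisor. As $(X,\Delta)$ is log
Calabi--Yau, $K_{X'}+D$ is $\qq$-linearly equivalent to an effective exceptional
divisor. Hence $\bar\kappa(U)=0$. By Theorem~\ref{thm:Kaw}, the Albanese morphism
$\alpha\colon X'\to A$ is surjective with connected fibers. We take $\alpha(p)$ as
the origin, where $p=\sigma(0)$. Then $f$ induces an isogeny $f_A$ of $A$ with
$\alpha f=f_A\alpha$ on $U$.

\begin{lemma}\label{lem:smooth}
Let $(X,\Delta,f)$ be uniformized.
\begin{enumerate}
\item Let $\phi\colon U\to N$ be a dominant morphism to a smooth variety. If
$\phi f=f_N\phi$ for an \'etale endomorphism $f_N$ of $N$, then $\phi$ is smooth.
\item The morphism $\alpha\colon U\to A$ is smooth and surjective, and all
eigenvalues of $df_A$ have modulus greater than one.
\end{enumerate}
\end{lemma}

\begin{proof}
The critical locus $Z\subsetneq U$ of $\phi$ satisfies $f^{-1}(Z)=Z$. It is empty by
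Lemma~\ref{lem:invariant}, applied to the closures of its components of maximal
dimension. This proves (1). In particular, $\alpha|_U$ is smooth. So $df_A$ is a
quotient of $df_p$, which gives the assertion on the eigenvalues. The set
$\alpha(U)$ contains a neighborhood of $0$ and is stable under the expanding map
$f_A$. Hence it equals $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsor}]
By Lemma~\ref{lem:compactify}, it suffices to show that $U\to A$ is a torus torsor.

Let $M$ be the lattice of divisors $E$ supported on $D$ such that
$\cO_{X'}(E)\simeq\alpha^*L_E$ for some $L_E\in\Pic(A)$. The line bundle $L_E$ is
unique, since $\alpha_*\cO_{X'}=\cO_A$. Choose a basis $E_1,\dots,E_r$ of $M$, put
$L_i=L_{E_i}$, and let $s_i$ be a rational section of $\alpha^*L_i$ with divisor
$E_i$. Let $\cP\to A$ be the torsor under $\TT=\mathbb G_m^r$ defined by
$L_1,\dots,L_r$. We obtain a morphism over $A$
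\[
\beta=(s_1,\dots,s_r)\colon U\to\cP .
\]

\emph{Step 1.} We show that $\beta$ is dominant.
Let $a\in A$ be general. Since $\alpha$ factors through $X$, the fiber $X'_a$ is a
resolution of the normal variety $X_a$, and exceptional divisors restrict to
exceptional divisors. Hence $\bar\kappa(U_a)=0$. If $U_a\to\cP_a$ is not dominant,
then by Theorem~\ref{thm:Kaw} some nontrivial monomial $s=\prod s_i^{u_i}$ is
constant on $U_a$. Its divisor $E\neq0$ is then vertical over $A$, so $s$ is the
pull-back of a rational section of $L_E$. This section has no zeros or poles,
because $s$ has none on $U$ and $U\to A$ is smooth and surjective. Thus $E=0$, a
contradiction.

\emph{Step 2.} We show that $\pi_1(U)\to\pi_1(\cP)$ is injective, by checking the
hypotheses of Theorem~\ref{thm:Sta}. Cohomology has rational coefficients. Recall
that $\Pic^0(X')=\alpha^*\Pic^0(A)$ and that $H^2(A)\to H^2(X')$ is injective. This
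has the following consequence.
\begin{itemize}
\item[$(*)$] If a $\qq$-divisor $E$ supported on $D$ has class $\alpha^*c_1(L)$ in
$H^2(X')$, where $L\in\Pic(A)_\qq$, then $E\in M_\qq$ and $c_1(L_E)=c_1(L)$.
\end{itemize}
By the Gysin sequence, $b_1(U)-b_1(A)$ is the dimension of the space of
$\qq$-divisors supported on $D$ with zero class. By the Leray spectral sequence,
$b_1(\cP)-b_1(A)$ is the dimension of $\{E\in M_\qq\mid c_1(L_E)=0\}$. These spaces
coincide by $(*)$, so $b_1(U)=b_1(\cP)$.

It remains to show that $\beta^*$ is injective on $H^1$ and $H^2$. By Step 1, some
locally closed subvariety of $U$ is finite \'etale over a dense Zariski open subset
of $\cP$. So a class $\eta\in\ker\beta^*$ vanishes on that open subset. In degree
one, this forces $\eta=0$. In degree two, $\eta$ is a combination of divisor
classes, so it is the pull-back of $c_1(L)$ for some $L\in\Pic(A)_\qq$. As
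$\alpha^*c_1(L)$ vanishes on $U$, it is the class of a $\qq$-divisor $E$ supported on
$D$. By $(*)$, the class $c_1(L)$ is a combination of the $c_1(L_i)$. These vanish
on $\cP$, so $\eta=0$.

\emph{Step 3.} We show that $\beta$ has finite fibers.
Suppose that a fiber contains an irreducible curve $C$. By Step 2,
$\pi_1(C)\to\pi_1(U)$ is trivial. So the finite \'etale cover $f^k\colon U\to U$ has
a section over $C$, with image $C_k$. Taking closures in $X$, we get the
contradiction
\[
1\leq H\cdot\overline{C_k}=f^{k*}\xi_k\cdot\overline{C_k}
=\xi_k\cdot\overline C\longrightarrow0 .
\]

\emph{Step 4.} We show that $\beta$ is finite \'etale.
The section $f^*s_i$ of $\alpha^*f_A^*L_i$ has no zeros or poles on $U$. Hence its
divisor on $X'$ lies in $M$, say $\sum_j\mu_{ij}E_j$. Since
$\alpha_*\cO_{X'}=\cO_A$, there is an isomorphism
$\bigotimes_jL_j^{\mu_{ij}}\simeq f_A^*L_i$ on $A$ that takes
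$\prod_js_j^{\mu_{ij}}$ to $f^*s_i$. These isomorphisms define an endomorphism
$f_\cP$ of $\cP$ over $f_A$, monomial on the fibers, with $f_\cP\beta=\beta f$. It is
dominant by Step 1. So the matrix $\mu=(\mu_{ij})$ is nonsingular and $f_\cP$ is
\'etale. By Step 3 and Lemma~\ref{lem:smooth}(1), the morphism $\beta$ is \'etale.

The $L_i$ are trivial on the universal cover of $A$, so the universal cover of $\cP$
is $\cc^{n-r}\times\cc^r$. We place its origin over $\beta(p)$. The maps $f_\cP$ and
$\beta\sigma$ have lifts $\Phi$ and $\tilde\beta$ that preserve the origins. They
satisfy $\tilde\beta F=\Phi\tilde\beta$, and
\[
\Phi(x,y)=\bigl(df_A(x),\ \mu y+c(x)\bigr)
\]
for a holomorphic map $c$ with $c(0)=0$. As $\beta$ is \'etale, $d\Phi_0$ is
conjugate to $dF_0$. So the eigenvalues of $df_A$ and of $\mu$ have modulus greater
than one, and the formula shows that $\Phi^{-k}\to0$ pointwise. Now $\tilde\beta$ is
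biholomorphic near $0$, and $\tilde\beta=\Phi^k\tilde\beta F^{-k}$ for all $k$. Hence
$\tilde\beta$ is biholomorphic. Thus $\beta$ is a covering map with finite fibers.

\emph{Step 5.} We lift the torus action.
By Step 4, $U=(\cc^{n-r}\times\cc^r)/\Gamma$ with $\Gamma$ of finite index in
$\pi_1(\cP)$. The translations of the second factor commute with $\pi_1(\cP)$. So
the torus $\TT'=\cc^r/(\Gamma\cap\pi_1(\TT))$, a finite cover of $\TT$, acts freely
on $U$ over $A$. The action is algebraic, as it lifts an algebraic action through
the finite \'etale morphism $\beta$. The map $U\to A$ is a topological fiber bundle
with connected general fiber, so all its fibers are connected. The orbits are open
in the fibers, hence equal to them. Therefore $U\to A$ is a $\TT'$-torsor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(Y,\Delta_Y)\to(X,\Delta)$ be the Galois cover given by
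Theorem~\ref{thm:uniformize}. By Lemma~\ref{lem:rational}, the Albanese map of $Y$
is a morphism. By Theorem~\ref{thm:torsor}, $(Y,\Delta_Y)$ is a toric bundle over an
abelian variety.
\end{proof}

\section{Partially dlt modifications}

In this section, we treat arbitrary log Calabi--Yau pairs.

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Let $(Y,\Delta_Y,g)$ be given by Theorem~\ref{thm:uniformize}, and write $X=Y/G$ and
$U=Y^{\rm reg}\setminus\supp\Delta_Y$. Let $\widehat Y$ be the normalization of the
graph of the Albanese map $Y\dashrightarrow A$, and let $\widehat\Delta_Y$ be the log
pull-back. The morphism $\widehat Y\to Y$ is an isomorphism over $U$.

The space $N^1(A)_\rr$ consists of Hermitian forms on $T_0A$, so the isogeny $g_A$ is
int-amplified by Lemma~\ref{lem:smooth}(2). As $\widehat Y\to Y\times A$ is finite,
$g\times g_A$ induces an int-amplified endomorphism $\hat g$ of $\widehat Y$, and
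$\hat g^{-1}(U)=U$. By Lemma~\ref{lem:coeff}(1), every prime divisor in
$\widehat Y\setminus U$ has coefficient one in $\widehat\Delta_Y$. So
$(\widehat Y,\widehat\Delta_Y)$ is a log Calabi--Yau pair. The covering $\cc^n\to U$
is also a Poincar\'e map for $\hat g$. By Lemma~\ref{lem:covering}, its image $U$ is
all of $\widehat Y^{\rm reg}\setminus\supp\widehat\Delta_Y$. Hence
$(\widehat Y,\widehat\Delta_Y,\hat g)$ is uniformized. By Theorem~\ref{thm:torsor},
$(\widehat Y,\widehat\Delta_Y)$ is a toric bundle over $A$.

By functoriality of the Albanese map, $G$ acts on $\widehat Y$. Put
$\widehat X=\widehat Y/G$, and let $\widehat\Delta$ be the log pull-back of $\Delta$
under the birational morphism $\widehat X\to X$. The exceptional divisors of this
morphism are images of divisors in $\widehat Y\setminus U$. By~\eqref{eq:RH}, they
have coefficient one in $\widehat\Delta$. In particular, $\widehat\Delta$ is
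effective.

The boundary of a projective toric variety is the support of an effective invariant
Cartier divisor, given by a polytope with the origin in its interior. So
$\widehat\Delta_Y$ is the support of an effective Cartier divisor. Its norm $S$ on
$\widehat X$ has the same support as $\lfloor\widehat\Delta\rfloor$. All log
canonical centers of $(\widehat Y,\widehat\Delta_Y)$ lie in $\widehat\Delta_Y$. Hence
$(\widehat X,\widehat\Delta-\epsilon S)$ is klt for $0<\epsilon\ll1$,
by~\cite[Proposition 5.20]{KM98}. Thus $(\widehat X,\widehat\Delta)$ is a pdlt
modification of $(X,\Delta)$.

Finally, the composition of $\hat g$ with $\widehat Y\to\widehat X$ is $G$-invariant,
because $g$ lifts an iterate of $f$. So $\hat g$ descends to a lift of this iterate
to $\widehat X$. The lift is int-amplified, since $N^1(\widehat X)_\rr$ embeds
equivariantly in $N^1(\widehat Y)_\rr$.
\end{proof}

\section{Examples and questions}

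We close with a variant of~\cite[Example 8.1]{MYY}. It shows that the group in
Lemma~\ref{lem:nilpotent} need not be virtually abelian, and that the hypothesis on
the Albanese map in Theorem~\ref{thm:torsor} is needed.

\begin{example}
Let $L$ be a symmetric ample line bundle on an elliptic curve $A$, so that
$[2]^*L\simeq L^{4}$. Let $X=\pp(\cO_A\oplus L)$, and let $\Delta$ be the sum of the
two sections given by the splitting. The fourth power map on the fibers defines a
polarized endomorphism of $(X,\Delta)$ over $[2]$. Here $U$ is the complement of the
zero section in $L$, and $\Gamma=\pi_1(U)$ is a lattice in the real Heisenberg group.
Contracting the negative section gives a uniformized triple with the same open set
$U$. Its underlying variety is a cone over $A$, whose Albanese map is not defined at
the vertex.
\end{example}

Theorem~\ref{thm:repelling} holds on compact K\"ahler manifolds, whereas Steps 2
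and 3 in the proof of Theorem~\ref{thm:torsor} use multisections and curves. This
suggests the following question.

\begin{question}
Can the argument be extended to compact K\"ahler log Calabi--Yau pairs, with a
complex torus in place of the abelian variety?
\end{question}

\end{document}
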